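\documentclass[pra,amsmath,amssymb,amsfonts,twocolumn]{revtex4}
\def \beq {\begin{equation}}
\def \eeq {\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}

\begin{document}
\title{Optimal Bounds on Magnetic-Sensitive Radical-Ion-Pair Reactions\\
and Their Saturation in the Quantum Zeno Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radical-ion-pair reactions are the leading candidate for the avian compass, and the quantum Zeno effect has been proposed as the origin of their magnetic sensitivity. The evidence has so far come from particular molecules and particular master equations. We here determine the largest effect that any such reaction can show. If triplet pairs decay at the rate $k_T$ and $\omega$ is the Larmor frequency, the polarity-averaged triplet yield changes by a factor of at most $1+4\omega^2/k_T^2$, and in absolute terms by at most $(27/16)\,\omega^2/k_T^2$. Both follow from one inequality, which is optimal at every field and yield. It holds to all orders in the singlet tunneling amplitudes, for any nuclei, quantum environment, initial state and driving. For ordinary unpolarized pairs we find a smaller optimal bound and show that one proton in the Zeno regime saturates it. Finally, we prove that the yields of the conventional and measurement-based master equations differ by at most $3-2\sqrt2$, which is also optimal.
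\end{abstract}
\maketitle

\section{Introduction}
A radical-ion pair turns a weak magnetic field into a chemical signal, because the field affects its singlet-triplet mixing and the two spin states react differently \cite{steiner,ritz}. Kominis \cite{kominis} argued that this spin-selective reaction is a continuous quantum measurement. He derived a master equation at second order in the tunneling amplitudes, and used a one-nucleus simulation to attribute the field effects of Ref.~\cite{maeda} to the quantum Zeno regime of slow singlet and fast triplet recombination. He also found numerically that spin relaxation hides the difference between his theory and the conventional one of Haberkorn \cite{hab}.

Later work took two directions. The first concerns the master equation. Jones and Hore \cite{jh} gave a linear measurement-based equation, Ivanov {\it et al.} \cite{ivanov} recovered Haberkorn's equation from a reservoir model, and an experiment favored the latter \cite{maeda13}. Fay, Lindoy and Manolopoulos \cite{flm} carried the microscopic theory to fourth order, where a measurement-like dephasing reappears.

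The second direction concerns the attainable sensitivity. Calculations on specific systems show enhancement by the Zeno effect \cite{dellis,denton}, by chirality \cite{ciss} and by molecular motion \cite{motion}, and hyperfine tensors have been optimized numerically \cite{cai}. The general limits known to us rest on the quantum Fisher information \cite{vitalis,smith}. In particular, Vitalis and Kominis \cite{vitalis} showed that a pair with spin-independent lifetime $\tau$ carries information at most $8\tau^2$ about the Larmor frequency $\omega$. This limits yield changes to $\sqrt2\,\omega\tau$. It is linear in the field, and it excludes the unequal rates of the Zeno regime.

These works leave open how much sensitivity the Zeno effect can provide, and whether a better theory of the reaction could provide more. We will answer both questions with bounds that are quadratic in the field and cannot be improved. The first of them needs no master equation for the singlet channel or the environment. It therefore covers every order of the expansions begun in Refs.~\cite{kominis,flm}, provided the triplet has a first-order decay channel.

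Section II recalls the competing master equations, and Section III states the general bound. Section IV treats unpolarized pairs with spin relaxation and compares the master equations. Experimental consequences follow in Section V and the proofs in Section VI. The Appendix contains the systems that attain the bounds.

\section{Master Equations}
Let $\mathbf s_1,\mathbf s_2$ be the electron spins, $\mathbf S=\mathbf s_1+\mathbf s_2$, and $Q_S,Q_T$ the singlet and triplet projectors. The nuclear spin multiplicity is $n$, and $\hbar=1$. The linear theories mentioned above all have the form
\begin{align}
\frac{d\rho}{dt}&=-i[{\cal H}_{mag}+\Omega Q_S,\rho]-\cK\rho,\label{me}\\
\cK\rho&=k_SQ_S\rho Q_S+k_TQ_T\rho Q_T\nonumber\\
&\quad+\Gamma(Q_S\rho Q_T+Q_T\rho Q_S),\nonumber
\end{align}
with $\Gamma=\bar k+k_d$, $\bar k=(k_S+k_T)/2$ and $k_d\ge0$. Here $k_S$ and $k_T$ are population decay rates, twice the quantities so named in Ref.~\cite{kominis}. Haberkorn's equation has $k_d=0$, and that of Jones and Hore has $k_d=\bar k$. Reference \cite{flm} obtains the shift $\Omega$ at second order and $k_d$ at fourth order.

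The prescription of Ref.~\cite{kominis} combines a trace-preserving equation with separate recombination probabilities. For $k_S=k_T$ it coincides with the Jones-Hore equation. Otherwise it is nonlinear in the state (see also \cite{jmh}). For example, with ${\cal H}_{mag}=0$ and $k_T=0$ it makes an equal mixture of singlets and triplets recombine completely, although triplets alone never react. No Hamiltonian evolution can do this, so we keep the tunneling Hamiltonian of Ref.~\cite{kominis} and its dephasing mechanism, but not this prescription.

As in Ref.~\cite{kominis}, the field enters through $\gamma\mathbf B\cdot\mathbf S$, with $\gamma=1.76\times10^{11}\,{\rm s^{-1}T^{-1}}$. Differences of $g$-factors and nuclear Zeeman terms are neglected. This operator annihilates the singlet, which is why $k_S$ and $k_T$ will play very different roles.

\section{Quantum Limit to the Magnetic Field Effect}
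We keep one feature of Eq.~\eqref{me}: triplet pairs are removed by a first-order process of rate $k_T>0$. Everything else is treated exactly. Let $\psi$ be the state of the spins, vibrations, singlet products and solvent, in the branch where this removal has not occurred. Let $\Pi$ project onto the triplet radical pair. Then (see Section VI)
\beq
\frac{d\psi}{dt}=\Big[-iH(t)-iV(t)-\frac{k_T}{2}\Pi\Big]\psi,\label{schr}
\eeq
where $V(t)=\gamma\mathbf B(t)\cdot\mathbf S\,\Pi$.

The Hamiltonian $H(t)$ and the normalized initial state are arbitrary, except that they do not depend on $\mathbf B$. Thus $H$ may contain singlet tunneling of any strength, further triplet reactions, a bath with memory at any temperature, and any driving or background field. Mixed states are included by purification. Completely positive master equations such as \eqref{me} are included by adjoining ancillas at each time step and passing to the limit.

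For any time $t$ and any projector $E$ we consider the probability
\beq
Y=1-\|E\psi(t)\|^2.\label{Y}
\eeq
For $E=1$ this is the yield of the triplet channel up to time $t$. If $E$ projects onto the singlet products, it is one minus the singlet yield. If $E$ projects onto the radical pair, it is $1-N(t)$, where $N$ is the population seen in transient absorption.

We write $\bar Y=(Y[\mathbf B]+Y[-\mathbf B])/2$ for the polarity average. This is the relevant quantity for an inclination compass, for a randomly oriented sample, and for an oscillating field of random phase.

\medskip
\noindent{\bf Theorem 1.} {\it Let two fields, static or not, satisfy $\gamma|\mathbf B_j(t)|\le\omega$, and put $x=2\omega/k_T$. Their polarity-averaged probabilities obey
\beq
\bar Y_2\le\bar Y_1\Big[1+\frac{x^2}{4}\Big(1+\sqrt{1-\bar Y_2}\Big)^2\Big].\label{main}
\eeq
For every $x>0$ and every $\bar Y_2\in(0,1]$, equality is approached by a pair with one nuclear spin.}
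\medskip

In the extremal system, reducing the field produces every value of $\bar Y_1$ between the bound and $\bar Y_2$. Equation \eqref{main} therefore describes exactly, up to its boundary, which two yields a radical pair can have in two fields.

To simplify it, take $\bar Y_1\le\bar Y_2=1-s^2$ and note that $(1-s^2)(1+s)^2\le27/16$, with equality at $s=1/2$. We obtain
\beq
\bar Y_2\le(1+x^2)\bar Y_1,\qquad
|\bar Y_2-\bar Y_1|\le\frac{27}{16}\frac{\omega^2}{k_T^2}.\label{cor}
\eeq
Neither constant can be lowered. Choosing $\mathbf B_1=0$ bounds the magnetic field effect, and choosing two directions bounds the compass anisotropy.

The proof uses only $V=\Pi V\Pi$ and $\|V\|\le\omega$. Suppose the signal is formed at a common rate from all radical states, as in the usual cryptochrome scheme. Then $\Pi$ may project onto all of them, and $V$ may be the full Zeeman operator, with arbitrary $g$-tensors, nuclear terms and additional radicals.

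\section{Spin Relaxation and the Zeno Optimum}
Equality in Theorem 1 uses a specially prepared initial state. We now consider the usual one,
\beq
\rho(0)=p\,\frac{Q_S}{n}+(1-p)\frac{Q_T}{3n},\label{init}
\eeq
in a static field with $k_S,k_T>0$. We add relaxation to Eq.~\eqref{me} and write
\beq
\frac{d\rho}{dt}=-(\cK+\cR+\cZ+\cL)\rho.\label{me2}
\eeq
Here $\cZ\rho=i[\gamma\mathbf B\cdot\mathbf S,\rho]$, and
\beq
\cR\rho=r\sum_{j=1,2}\Big(\rho-\frac{\mathbf 1_j}{2}\otimes\Tr_j\rho\Big)
\eeq
relaxes each electron with $T_1=T_2=1/r$, where $r\ge0$. The remaining term is
\beq
\cL\rho=i[H_0,\rho]+\sum_\nu[X_\nu,[X_\nu,\rho]].\label{L}
\eeq
The Hamiltonian $H_0$ is any time-reversal invariant one, which allows all hyperfine, quadrupolar, exchange and dipolar couplings. The optional Hermitian operators $X_\nu$ describe further relaxation, and each is even or odd under time reversal. We define
\begin{gather}
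p_*=\frac{k_S}{k_S+3k_T},\qquad w_0=\frac{k_Sk_T}{k_S+3k_T},\nonumber\\
A=\frac{|p-p_*|}{1+r/(2w_0)}\le1.\label{A}
\end{gather}

\noindent{\bf Theorem 2.} {\it For any two static fields with $\gamma|\mathbf B_j|\le\omega$, the final triplet yields of Eqs.~\eqref{init} and \eqref{me2} differ by
\beq
|\Delta Y_T|\le A\,\frac{\sqrt{1+x^2}-1}{\sqrt{1+x^2}+1},\qquad x=\frac{2\omega}{k_T+2r}.\label{main2}
\eeq
For $r=0$ and every $x$, equality with $A\to1$ is approached by a singlet-born pair with $H_0=aI_xs_{1x}$ and $k_d=0$, in the limit $k_S\ll a\ll k_T$.}
\medskip

This limit is the Zeno regime singled out in Ref.~\cite{kominis}, and the Hamiltonian is a special case of the one used there. {\it For a given triplet lifetime, the Zeno regime is the global optimum of this whole class of reactions.} Strongly unequal rates are also necessary, since $A\to1$ requires $k_S/k_T\to0$ for singlet-born pairs and $k_S/k_T\to\infty$ for triplet-born pairs.

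The optimum is already reached with Haberkorn's equation, so measurement-induced dephasing cannot raise it. At weak fields it equals $\omega^2/k_T^2$. By Eq.~\eqref{cor}, all further resources together, including driving, chirality and bath memory, can gain at most a factor $27/16$ over this one-proton molecule.

The same method shows how much the choice of master equation can matter.

\medskip
\noindent{\bf Theorem 3.} {\it Let two equations of the form \eqref{me2}, with initial state \eqref{init}, differ only in their dephasing rates $\Gamma_j$ and exchange shifts $\Omega_j$. Then
\begin{gather}
|\Delta Y_T|\le\frac{A\,\delta}{2+\sqrt{4+\delta^2}},\label{main3}\\
\delta^2=\frac{(\Gamma_1-\Gamma_2)^2+(\Omega_1-\Omega_2)^2}{(\Gamma_1+r)(\Gamma_2+r)}.\nonumber
\end{gather}
In particular, the Haberkorn and Jones-Hore yields differ by at most $3-2\sqrt2\approx0.172$, and this value is approached in the Zeno regime.}
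\medskip

For these two equations \eqref{main3} also gives $|\Delta Y_T|\le w_0\bar k/(2r^2)$. The merging of the theories under relaxation, seen in Ref.~\cite{kominis} for one molecule, thus holds for their linear forms uniformly in the spin Hamiltonian. Likewise, at fixed $k_S$, $k_T$ and $\Omega$, omitting the dephasing $k_d$ of Ref.~\cite{flm} changes no yield by more than $k_d/[4(\bar k+r)]$.

\section{Consequences for Experiments}
The Zeno effect produces decay rates of order $a^2/k_T$, which can be far below $k_T$ \cite{dellis}. Theorem 1 shows that these long times cannot be used to detect a correspondingly weak field. At $50\,\mu$T, a polarity-averaged yield change of $0.01$ requires $k_T<1.2\times10^8\,{\rm s}^{-1}$, whatever the molecule.

Fast singlet recombination carries no such penalty. In the Appendix we give a triplet-born pair with $k_S\to\infty$ and arbitrary exchange and axial dipolar couplings, whose anisotropy is at least $1/9$ of the bound \eqref{main2} at every field. The mechanism found numerically in Ref.~\cite{denton} is therefore optimal up to a constant factor.

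For transient absorption in a randomly oriented sample, as in Ref.~\cite{maeda}, Eq.~\eqref{cor} gives at every time
\beq
|N_B(t)-N_0(t)|\le\frac{4\omega^2}{k_T^2}\,[1-N_0(t)].
\eeq
This test involves no hyperfine parameters and no choice of reaction operator. It is informative for $\omega\lesssim k_T$. We have not refitted the data of Ref.~\cite{maeda}.

Lastly, birds are reported to be disoriented by radiofrequency fields as weak as 1~nT. Hore \cite{hore} finds this incompatible with model calculations, and lists an incomplete theory of the spin dynamics among the possible explanations. To apply Theorem 1, we place the geomagnetic field in $H$ and the oscillating field in $V$.

For a peak field of 1~nT and $1/k_T=1\,\mu$s, the phase-averaged yield changes by less than $5.3\times10^{-8}$. The bound from Ref.~\cite{vitalis}, where it applies, is $2.5\times10^{-4}$. A change of $0.01$ requires $1/k_T>0.4$~ms. No refinement of the dynamics within Eq.~\eqref{schr} can evade this. Amplification of the field before it reaches the pair, or of the signal afterwards, is not constrained.

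\section{Derivation of the Bounds}
\subsection{The triplet channel}
The triplet tunneling term of Ref.~\cite{kominis} is $\sum_bT_bCb^\dagger+{\rm h.c.}$ Here $b^\dagger$ excites an initially empty reservoir mode of frequency $\omega_b$, and $C$ converts a triplet pair into product, with $C^\dagger C=\Pi$. Solving for the product amplitudes and substituting them back gives, exactly,
\begin{align}
\frac{d\psi}{dt}=&-i(H+V)\psi-\int_0^tdt'\sum_b|T_b|^2e^{-i\omega_b(t-t')}\nonumber\\
&\qquad\times C^\dagger U(t,t')C\,\psi(t'),
\end{align}
where $U$ is the propagator of the product. For a wide band, $\sum_b|T_b|^2\delta(\epsilon-\omega_b)=k_T/2\pi$, the sum equals $k_T\delta(t-t')$, and Eq.~\eqref{schr} follows. This is the standard Weisskopf-Wigner step (cf.\ \cite{ivanov}). It involves no expansion in $T_b$ and no neglect of magnetic interactions.

\subsection{Proof of Theorem 1}
Following the overlap of two absorbed waves is a known technique in absorption-free discrimination \cite{mm}. Related bounds on distinguishability under loss appear in Refs.~\cite{dcs,transport}. Those bounds concern a response of first order in the perturbation. To obtain the optimal second-order bound, we compare both polarities with a zero-field system that decays {\it faster}.

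Choose units with $k_T=2$, so that $\|V\|\le x$, and let $c=\sqrt{1+x^2}>1$. Let $\psi_\pm$ solve Eq.~\eqref{schr} with $\pm V$. Put $\psi_e=(\psi_++\psi_-)/2$ and $\psi_o=(\psi_+-\psi_-)/2$, and introduce a reference state $\phi$ through
\begin{align}
\dot\psi_e&=(-iH-\Pi)\psi_e-iV\psi_o,\nonumber\\
\dot\psi_o&=(-iH-\Pi)\psi_o-iV\psi_e,\label{three}\\
\dot\phi&=(-iH-c\,\Pi)\phi.\nonumber
\end{align}
Initially $\psi_e=\phi=\psi(0)$ and $\psi_o=0$. Note that $\phi$ does not depend on the field. We abbreviate
\[
e=\Pi\psi_e,\quad o=\Pi\psi_o,\quad f=\Pi\phi,\quad y=iVo,
\]
and write $(u,v)=\int_0^t\langle u|v\rangle\,dt'$. At the final time we set $E'=1-E$ and
\[
\alpha=\|E\phi\|,\quad\beta=\|E\psi_e\|,\quad\varepsilon=\|E\psi_o\|^2.
\]

The Hamiltonian $H$ drops out of the time derivative of every inner product. Integrating these derivatives gives
\begin{align}
1-\alpha^2&=2c\,(f,f)+\|E'\phi\|^2,\label{i1}\\
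\bar Y&=1-\beta^2-\varepsilon\nonumber\\
&=2(e,e)+2(o,o)+\|E'\psi_e\|^2+\|E'\psi_o\|^2,\label{i2}\\
2\,{\rm Re}(e,y)&=2(o,o)+\varepsilon+\|E'\psi_o\|^2,\label{i3}\\
1-\langle\phi|E\psi_e\rangle&=(f,g)+\langle E'\phi|E'\psi_e\rangle,\label{i4}
\end{align}
where $g=(1+c)e+y$. These come, in order, from $\|\phi\|^2$, $\|\psi_\pm\|^2$, $\|\psi_o\|^2$ and $\langle\phi|\psi_e\rangle$.

Since $(y,y)\le(c^2-1)(o,o)$ and $2(1+c)+c^2-1=(1+c)^2$, Eq.~\eqref{i3} implies
\begin{align}
(g,g)\le\;&(1+c)^2[(e,e)+(o,o)]\nonumber\\
&+(1+c)(\varepsilon+\|E'\psi_o\|^2).
\end{align}
Both $4c$ and $2(1+c)$ are at most $(1+c)^2$, so by Eq.~\eqref{i2}
\beq
2(g,g)+4c\|E'\psi_e\|^2\le(1+c)^2\bar Y+2(1+c)\varepsilon.
\eeq
The left side of \eqref{i4} has modulus at least $1-\alpha\beta$. By the Cauchy-Schwarz inequality and \eqref{i1}, the squared modulus of its right side is at most $(1-\alpha^2)[(g,g)/2c+\|E'\psi_e\|^2]$. Hence
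\beq
4c(1-\alpha\beta)^2\le(1-\alpha^2)\big[(1+c)^2\bar Y+2(1+c)\varepsilon\big].\label{key}
\eeq
If $\alpha=1$, this forces $\beta=1$ and $\bar Y=0$ for every admissible field, and the theorem is trivial. We assume $\alpha<1$, define $m(z)=(1+z)/(1-z)$, and use \eqref{key} twice.

First we substitute $\varepsilon=1-\beta^2-\bar Y$, which gives
\[
(c^2-1)\bar Y\ge\frac{4c(1-\alpha\beta)^2}{1-\alpha^2}-2(1+c)(1-\beta^2).
\]
The minimum of the right side over real $\beta$ is $2(c^2-1)/[1+c(1+\alpha^2)/(1-\alpha^2)]$. Therefore $\bar Y>0$, $\beta<1$, and
\beq
\frac4{\bar Y}-2\le c\Big[m(\alpha)+\frac1{m(\alpha)}\Big].\label{low}
\eeq

Second, the bracket in \eqref{key} is at most $(1+c)^2(1-\beta^2)$. With $\mu=m(\alpha)/m(\beta)$ this says
\[
\frac{(1+\mu)^2}{4\mu}=\frac{(1-\alpha\beta)^2}{(1-\alpha^2)(1-\beta^2)}\le\frac{(1+c)^2}{4c},
\]
so $\mu\le c$. Since $\beta^2\le1-\bar Y$, we obtain
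\beq
m(\alpha)\le c\,m\big(\sqrt{1-\bar Y}\big).\label{up}
\eeq

The number $\alpha$ is the same for both fields. We apply \eqref{low} to $\mathbf B_1$ and \eqref{up} to $\mathbf B_2$. Let $m_2=m(\sqrt{1-\bar Y_2})$, for which $m_2+1/m_2=4/\bar Y_2-2$. As $m+1/m$ increases for $m\ge1$,
\beq
\frac4{\bar Y_1}-2\le c^2m_2+\frac1{m_2}=\frac4{\bar Y_2}-2+x^2m_2.
\eeq
Inserting $m_2=(1+\sqrt{1-\bar Y_2})^2/\bar Y_2$ gives Eq.~\eqref{main}.

\subsection{Proof of Theorems 2 and 3}
We work in the real space of Hermitian matrices with $\langle X,X'\rangle=\Tr XX'$, and denote the adjoint by $\top$. Let $\Theta$ be conjugation by time reversal, which is an orthogonal involution. Equation \eqref{L} implies
\beq
\langle X,\cL X\rangle\ge0,\quad\cL\mathbf 1=\cL^\top\mathbf 1=0,\quad\Theta\cL\Theta=\cL^\top,\label{prop}
\eeq
and nothing else about $\cL$ will be used. The operators $\cK$ and $\cR$ are symmetric, $\cZ$ is antisymmetric, and all three commute with $\Theta$. They preserve both the span of $Q_S,Q_T$ and its orthogonal complement $\cV$. Also $\cZ Q_S=\cZ Q_T=0$.

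{\it Reduction to one rate.} We first eliminate $\cV$, in the spirit of the kinetic equations of Ref.~\cite{fm}, but without approximation. Let $\cL_0$ be the compression of $\cL$ to $\cV$. Let $v$ and $v'$ be the projections of $\cL Q_S$ and $\cL^\top Q_S$ onto $\cV$. For any operator $P$ on $\cV$ with positive definite symmetric part, define
\begin{gather}
\xi=-(P+\cL_0)^{-1}v,\qquad\tilde\xi=-(P^\top+\cL_0^\top)^{-1}v',\nonumber\\
F(P)=\langle Q_S,\cL Q_S\rangle+\langle v',\xi\rangle.\label{F}
\end{gather}

The integral $\sigma=\int_0^\infty\rho\,dt$ satisfies $(\cK+\cR+\cZ+\cL)\sigma=\rho(0)$. Write $\sigma=\sigma_SQ_S+\sigma_TQ_T+\eta$ with $\eta\in\cV$. The $\cV$ component of this equation gives $\eta=(\sigma_S-\sigma_T)\xi$, with $P=\cK+\cR+\cZ$. The yields are $Y_S=nk_S\sigma_S$ and $Y_T=3nk_T\sigma_T$, and the trace gives $Y_S+Y_T=1$. Using $\cR Q_S=2r(Q_S-1/4)$, the $Q_S$ component reads
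\[
Y_S+\Big(w+\frac r2\Big)\Big(\frac{3Y_S}{k_S}-\frac{Y_T}{k_T}\Big)=p,\qquad w=\frac{F(P)}{3n}.
\]
Its solution is
\beq
Y_T=1-p_*-(p-p_*)\frac{w_0}{w_0+r/2+w}.\label{rate}
\eeq
Thus $Y_T$ equals a constant plus or minus $Au$, where $u=w/(w+w_0+r/2)$. If two nonnegative values of $w$ differ by a factor of at most $\mu^2\ge1$, then
\beq
|\Delta Y_T|\le A\max_{z>0}\Big[\frac{\mu^2z}{1+\mu^2z}-\frac z{1+z}\Big]=A\,\frac{\mu-1}{\mu+1}.\label{mob}
\eeq

{\it Comparison of two rates.} From \eqref{F} we have $F(P)=\langle\xi,P\xi\rangle+\langle Q_S+\xi,\cL(Q_S+\xi)\rangle$, and the same holds with $\tilde\xi$ in place of $\xi$. Together with the resolvent identity this gives
\begin{gather}
F(P)\ge\langle\xi,P\xi\rangle,\qquad F(P)\ge\langle\tilde\xi,P\tilde\xi\rangle,\label{en}\\
F(P_1)-F(P_2)=\langle\tilde\xi_1,(P_1-P_2)\xi_2\rangle.\label{res}
\end{gather}
In particular $F\ge0$. We will also use the elementary fact that
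\beq
|F_1-F_2|\le(\mu-\mu^{-1})\sqrt{F_1F_2}\label{hyp}
\eeq
implies that $F_1$ and $F_2$ differ by a factor of at most $\mu^2$.

{\it Theorem 3.} The term $i\Omega_j[Q_S,\cdot]$ is antisymmetric and annihilates $Q_S$ and $Q_T$, so we may include it in $P_j$. Then $P_1-P_2$ acts only on the singlet-triplet coherences $\xi^{ST}$, with norm $|\Gamma_1-\Gamma_2+i(\Omega_1-\Omega_2)|$.

The eigenvalues of $\cR$ are $0$, $r$ and $2r$, on operators involving zero, one and two electron spins. The coherences are orthogonal to the first class, so $\langle\xi,P_j\xi\rangle\ge(\Gamma_j+r)\|\xi^{ST}\|^2$. Equations \eqref{en} and \eqref{res} now give \eqref{hyp} with $\mu-\mu^{-1}=\delta$, and \eqref{mob} becomes \eqref{main3}. For $\Gamma_2=2\Gamma_1$ and equal shifts we have $\mu\le\sqrt2$, which gives $3-2\sqrt2$.

{\it Theorem 2.} Let $G=\cK+\cR$ on $\cV$, and write $\|\xi\|_G^2=\langle\xi,G\xi\rangle$, and similarly for $G^{-1}$. By rotational invariance $G$ commutes with $\cZ$. The eigenvalues of $-\cZ^2$ are $l^2\gamma^2B^2$, where $l=0,1,2$ is the coherence order.

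For $l=1$ there is no singlet population block, so $G\ge k_T/2+r$. For $l=2$ only two-electron triplet coherences occur, so $G=k_T+2r$. Consequently
\beq
\|\cZ\xi\|_{G^{-1}}\le x\|\xi\|_G,\qquad x=\frac{2\omega}{k_T+2r}.\label{Z}
\eeq

We have $\Theta v=v'$ and $\Theta(G+\cZ+\cL_0)\Theta=(G-\cZ+\cL_0)^\top$. Hence $F(G+\cZ)=F(G-\cZ)$. With $M=G+\cL_0$, the identity
\[
\tfrac12\big[(M+\cZ)^{-1}+(M-\cZ)^{-1}\big]=(M-\cZ M^{-1}\cZ)^{-1}
\]
then shows that
\beq
F(G+\cZ)=F(G+{\cal N}),\qquad{\cal N}=-\cZ M^{-1}\cZ.
\eeq

For any $\xi$ let $\zeta=M^{-1}\cZ\xi$. Then $\langle\xi,{\cal N}\xi\rangle=\langle M\zeta,\zeta\rangle\ge\|\zeta\|_G^2$ and ${\cal N}\xi=-\cZ\zeta$. By \eqref{Z}, $\|{\cal N}\xi\|^2_{G^{-1}}\le x^2\langle\xi,{\cal N}\xi\rangle$. Setting $c=\sqrt{1+x^2}$ and expanding the square, we find
\beq
\|(G+{\cal N}-cG)\xi\|^2_{G^{-1}}\le(c-1)^2\langle\xi,(G+{\cal N})\xi\rangle.
\eeq
We insert this in \eqref{res} with $P_1=cG$ and $P_2=G+{\cal N}$. By \eqref{en}, $\|\tilde\xi_1\|_G^2\le F(cG)/c$, and therefore
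\[
|F(cG)-F(G+\cZ)|\le\frac{c-1}{\sqrt c}\sqrt{F(cG)\,F(G+\cZ)}.
\]
This is \eqref{hyp} with $\mu=\sqrt c$. Every admissible field thus gives a value of $F$ within a factor $c$ of the single number $F(cG)$. Two fields give values within a factor $c^2$ of each other, and \eqref{mob} yields \eqref{main2}.

\section{Conclusions}
We have found the exact limit on the polarity-averaged magnetic field effect of a radical-ion pair with a given triplet lifetime. It holds for any quantum description of the singlet reaction and the environment. Among ordinary unpolarized pairs the best molecule operates in the Zeno regime, which establishes that part of the proposal of Ref.~\cite{kominis} in a precise form. The optimum needs no modification of Haberkorn's equation, and it is set by the triplet lifetime, not by the much longer Zeno time.

The bounds are optimal when $k_S$ is free to vary. We have not determined the best constants at a fixed ratio $k_S/k_T$ or with $r>0$, and for fast singlet recombination our upper and lower bounds differ by a factor of up to 9.

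\appendix
\section*{Appendix}
\subsection{Equality in Theorem 1}
Let one spin-1/2 nucleus couple to both electrons through
\[
H_0=\sqrt2\,h\,[I_x(s_{1x}-s_{2x})+I_y(s_{1y}-s_{2y})],
\]
and take the field along $z$. The states $\{|S{\uparrow}\rangle,|T_+{\downarrow}\rangle\}$ and $\{|S{\downarrow}\rangle,|T_-{\uparrow}\rangle\}$ form closed two-level systems, with coupling of modulus $h$ and detuning $\pm\omega$.

Couple the singlet to a wide reservoir with rate $k_S$. Start from an incoming resonant wave packet in that reservoir, with normalized envelope $\chi(t)$. The amplitudes obey
\begin{align*}
\dot c_S&=-\tfrac12k_Sc_S-ihc_T+\sqrt{k_S}\,\chi,\\
\dot c_T&=-(\tfrac12k_T\pm i\omega)c_T-ihc_S.
\end{align*}
As the packet becomes spectrally narrow, the yield $k_T\int|c_T|^2dt$ tends to
\beq
Y=\frac{4\kappa}{(1+\kappa)^2+x^2},\qquad\kappa=\frac{4h^2}{k_Sk_T},
\eeq
for either sign. For $0<\kappa\le1$, the zero-field value $\bar Y_2=4\kappa/(1+\kappa)^2$ covers $(0,1]$, and $1+\sqrt{1-\bar Y_2}=2/(1+\kappa)$. The ratio $\bar Y_2/\bar Y_1=1+x^2/(1+\kappa)^2$ is then exactly that of Eq.~\eqref{main}.

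\subsection{Equality in Theorems 2 and 3}
Take $H_0=aI_xs_{1x}$, $p=1$, $r=0$ and no $X_\nu$. Since $I_x$ is conserved, each of its two sectors is a problem with $n=1$. Equation \eqref{rate} applies to each, as its derivation did not use time reversal.

Let $T_x,T_y,T_z$ be the triplet states annihilated by $S_x,S_y,S_z$. The singlet couples only to $T_x$, with modulus $a/4$. Hence $\langle Q_S,\cL Q_S\rangle=0$, and $v=-v'$ is an $S$-$T_x$ coherence with $\|v\|^2=a^2/8$. For $n=1$ the space $\cV$ has no singlet block, so $\cK\ge k_T/2$ on it, while $\cL_0=O(a)$. As $a/k_T\to0$ we therefore have, in both sectors,
\beq
3w\simeq\frac{a^2}{8}\frac{\Gamma}{\Gamma^2+\omega^2}\ \ (\mathbf B\parallel z),\qquad
3w\simeq\frac{a^2}{8\Gamma}\ \ (\mathbf B\parallel x).
\eeq
The second value also holds at zero field.

Choose $k_d=0$ and $k_S=a^2/(4ck_T)$, with $c=\sqrt{1+x^2}$. Then $\Gamma\to k_T/2$, $A\to1$ and $w_0\simeq k_S/3$. The two yields tend to $1/(1+c)$ and $c/(1+c)$, which saturates \eqref{main2}.

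At zero field, choose instead $k_S=a^2/(4\sqrt2\,k_T)$. The Haberkorn and Jones-Hore yields then tend to $\sqrt2/(1+\sqrt2)$ and $1/(1+\sqrt2)$. Their difference is $3-2\sqrt2$.

\subsection{A tightly bound pair}
Take $p=0$, $r=k_d=0$ and
\[
H_0=2hI_x(s_{1x}-s_{2x})+\Omega Q_S+DS_z^2,
\]
with arbitrary fixed $\Omega$ and $D$. Let $k_S\to\infty$ with $4h^2/k_S=2k_T$. The singlet then contributes the self-energy $h^2/[k_S/2+i(\Omega-D)]\to k_T$ to the amplitude of $T_x$. This is a population loss at rate $2k_T$ into the singlet channel.

A field along $z$ couples the degenerate states $T_x$ and $T_y$, whose coherence decays at the rate $2k_T$. Eliminating this coherence from the time-integrated equations gives the transfer rate $q=\omega^2/k_T$ and
\begin{align*}
3k_T\sigma_{xx}+q(\sigma_{xx}-\sigma_{yy})&=1/3,\\
k_T\sigma_{yy}-q(\sigma_{xx}-\sigma_{yy})&=1/3.
\end{align*}
Thus $Y_S=2k_T\sigma_{xx}=(2+x^2)/[3(3+x^2)]$. A field along $x$ does not act on $T_x$ and gives $Y_S=2/9$. The anisotropy is
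\beq
\frac{x^2}{9(3+x^2)}\ge\frac{x^2}{9(1+c)^2}=\frac19\,\frac{c-1}{c+1},
\eeq
as stated in Section V.

\end{document}
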